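# Monopole condensate and spatial Polyakov loop in a dual superconductor at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatial Polyakov loop in the four dimensional lattice dual Ginzburg–Landau model, keeping all fluctuations of the monopole field and the dual gauge field. We prove that a monopole condensate in the vacuum forces the loop to vanish on long circles, with a linear quark potential, throughout the interior of the condensed phase. On a circle of any fixed length we bound the monopole mass from below by a power of the loop. Conversely, the loop is nonzero at every gauge coupling when the ungauged monopole field has finite susceptibility. No small parameter is used.

---

Quark confinement in SU(N) gauge theories is usually diagnosed with the Polyakov loop, the holonomy of the gauge field around a periodic direction. The loop is charged under the center $Z_N$, and its expectation value vanishes when an isolated quark has infinite energy. The usual explanation of confinement involves a different quantity. Magnetic monopoles condense, and the vacuum becomes a dual superconductor [1].

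Simulations suggest that long monopole loops disorder the Polyakov loop [2]. Iwazaki [3] examined the connection analytically for the loop $P$ around a spatial circle of length $L$. In a dual superconductor model of the SU(2) theory, he found $\langle P\rangle=0$ when $\langle\Phi\rangle\ne0$ and $\langle P\rangle\neq0$ when $\langle\Phi\rangle=0$. That calculation keeps only the second cumulant, uses free propagators, and cuts off the monopole phase by hand.

Rigorous results exist in corners of the phase diagram. Deconfinement is known at weak electric coupling [4], and the condensate is known to be nonzero in an opposite corner [5,6]. At general coupling, unbroken center symmetry in a slab implies confinement [7]. In gapped phases described by a topological field theory, center symmetry has been related to monopole condensation defined through twisted partition functions [8]. None of these results derives the behavior of $P$ from $\langle\Phi\rangle$ alone.

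In this paper we give such a derivation in the dual Ginzburg–Landau model [9]. As in Ref. [3], we assume Abelian dominance for SU(2), so there is one monopole field. The lattice is $\mathbb Z_{L'}^3\times\mathbb Z_L$ with $L'\ge L\ge4$, and the short direction is $x_1$. We write $d$ for the lattice exterior derivative, $d^*$ for its adjoint, and $\Delta=dd^*+d^*d$. The symbols $(\cdot,\cdot)$ and $|\cdot|$ denote the $\ell^2$ product and norm. Paths and surfaces are identified with integer forms.

We put $\Phi=\rho e^{i\theta}$ and absorb $\theta$ into the real dual gauge field $B$. Then

$$
Z(s)=\int dB\prod_x\rho_x\,d\rho_x\,\exp\Big\{-\frac\beta2|dB-s|^2+2\kappa\sum_{l=\langle xy\rangle}\rho_x\rho_y\cos B_l-\sum_xU(\rho_x^2)\Big\},\tag1
$$

with $U(t)=ut+\lambda t^2$. Here $\beta$ is the inverse square of the magnetic coupling, $\kappa,\lambda>0$, and $u$ is real. The flat directions of $B$ are regulated by a term $\mu^2|B|^2/2$, and $\mu\to0$ at fixed volume. In this limit $\theta$ and the constant modes of $B$ are averaged uniformly, and the integration variable $B$ may be shifted freely.

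Quarks enter through the Dirac sheet $s$. Take two cube centers $z,z'$ of $\mathbb Z_{L'}^3$. Let $s=\pm2\pi$ on the plaquettes crossed by a shortest path between them, in each of the $L$ layers. Then

$$
\langle P_zP_{z'}^*\rangle=W(s)\equiv \frac{Z(s)}{Z(0)},\qquad \mathcal P\equiv\inf_{z,z'}\liminf_{L'\to\infty}\langle P_zP^*_{z'}\rangle .\tag2
$$

The quantity $\mathcal P$ is the finite-volume definition of $|\langle P\rangle|^2$. If $z,z'$ are at distance $R$ along an axis and only $T$ consecutive layers are used, we obtain the Wilson loop $W(R,T)$.

For a shortest path $\gamma$ from $x$ to $y$, the monopole correlator is

$$
G(x,y)=\langle\rho_x\rho_y\,e^{i(B,\hat\gamma)}\rangle,\qquad \hat\gamma=\gamma-d^*d\Delta^{-1}\gamma ,\tag3
$$

where $\Delta^{-1}$ omits constant modes. This is the order parameter of Kennedy and King [5], namely $\langle\Phi_x^\dagger\Phi_y\rangle$ in Landau gauge. We say that the monopoles *condense in the vacuum* if there is $v>0$ such that, for every $x,y$, we have $G(x,y)\ge v^2$ for all large $L$ and all $L'\ge L$.

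**Theorem 1.** *Suppose that the monopoles condense in the vacuum at $(\beta_0,\kappa_0)$. For any $\beta>\beta_0$ and $\kappa>\kappa_0$ there are $\sigma>0$, $C$ and $L_0$ with the following property. For all multiples $L'\geq L$ of $L_0$ and all $R\le L'/2$,*

$$
\langle P_zP_{z'}^*\rangle=W(R,L)\le e^{-L(\sigma R-C)},\qquad W(R,T)\le e^{-\sigma RT+C(R+T)} .
$$

*In particular $\mathcal P=0$.*

**Theorem 2.** *Fix any $L$ and suppose that $\mathcal P>0$ at $\beta_0$. For $\beta<\beta_0$, with $\mathcal P$ evaluated at $\beta_0$,*

$$
\limsup_{L'\to\infty}G(x,y)\le Ce^{-M\lfloor |x-y|/2\rfloor},\qquad M=\frac{\beta^{-1}-\beta_0^{-1}}{(48\pi)^2L}\,e^{-4\pi^2\beta_0L}\,\mathcal P^8 .
$$

*Here $|x-y|$ is the maximum distance in the three long directions. Hence a condensate on this circle at some $\beta$ implies $\mathcal P=0$ at every larger $\beta$.*

**Theorem 3.** *Suppose that the ungauged field satisfies $\sum_y\langle\Phi_x^\dagger\Phi_y\rangle\le S$ for all large $L'$. Then $\mathcal P\ge e^{-2EL}$ for every $\beta$, where $E$ depends only on $S$ and the couplings.*

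The hypothesis of Theorem 3 holds with $S=1/(u-8\kappa)$ when $u>8\kappa$. This is the real-mass case of Ref. [3], now with interactions.

We begin with the positivity property behind all three proofs. It comes from Ginibre's duplication of variables [10]. We use it in the way Lebowitz and Pfister treated the Ising surface tension [11].

Call a system *plain* if $s=0$, allowing extra terms $h\cos(B,\chi)$ with $h\ge0$ in the exponent. A *twisted* version has arbitrary $s$ and arbitrary phases inside the cosines. Its averages carry a prime. Take a plain copy $(B,\rho)$ and a twisted copy $(B',\rho')$, and put

$$
B=\xi-\eta,\qquad B'=\xi+\eta,\qquad \rho_\pm=\rho\pm\rho' .
$$

The Gaussian weights combine into $e^{-\beta|d\xi-s/2|^2}e^{-\beta|d\eta-s/2|^2}$. A link with phase $a$ and $X=\rho_x\rho_y$ contributes

$$
X\cos B_l+X'\cos(B'_l+a)=(X+X')\cos\hat\xi\cos\hat\eta+(X-X')\sin\hat\xi\sin\hat\eta ,
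$$

where $\hat\xi=\xi_l+a/2$ and $\hat\eta=\eta_l+a/2$. The extra terms split in the same way.

Both $X\pm X'$ are polynomials in $\rho_\pm$ with positive coefficients. Monomials in $\rho_\pm$ have nonnegative integrals, by the symmetry $\rho_x\leftrightarrow\rho_x'$. After expanding the exponential, the joint weight is therefore a positive combination of terms $f(\xi)f(\eta)$ with real $f$, multiplied by such monomials. It follows that

$$
[f,g]=\langle\!\langle f(\xi)\,\overline{g(\eta)}\rangle\!\rangle\tag4
$$

is a positive semidefinite form, where the double bracket is the joint average. We derive consequences at $\mu>0$ and then let $\mu\to0$.

Now differentiate the exponent with respect to $\beta$, $\kappa$, $h$, $-u$ at one site, or the coefficient of an added nonnegative quadratic form of $B$ in the action. In each case the plain value minus the twisted value is again a positive combination of the above type. This gives the Ginibre inequalities:

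(i) The ratio of the twisted to the plain partition function is nonincreasing in these coefficients, and hence is at most $1$.

(ii) In a plain system, $m(\chi)=\langle e^{i(B,\chi)}\rangle$ and $\langle\rho_x\rho_y\cos(B,\chi)\rangle$ are nonnegative and nondecreasing in them.

We only use 1-forms $\chi$ equal to an integer form plus some $d^*w$. Put

$$
\psi(\chi)=\langle e^{i(B,\chi)}\rangle',\qquad r=\psi/m,\qquad e_\chi=e^{i(\xi,\chi)} .
$$

Then

$$
[e_{\chi_1+\chi_2},e_{\chi_1-\chi_2}]=m(\chi_1)\psi(\chi_2),\qquad [e_\chi,e_\chi]=m(\chi)\le1 .\tag5
$$

Without twist, the Schwarz inequality applied to (5) gives the first of the bounds

$$
m(\chi_1+\chi_2)\ge m(\chi_1)^2m(\chi_2)^2,\qquad m(d^*w)\ge e^{-V(w)/2},\qquad V(w)\equiv\langle(dB,w)^2\rangle\le\frac{|w|^2}\beta .\tag6
$$

The second follows by iterating $m(2\chi)\geq m(\chi)^4$. For lattice Gaussians these two bounds are due to Regev and Stephens-Davidowitz [12]. The third follows from (i), because $\langle e^{(dB,j)}\rangle=e^{|j|^2/2\beta}W(j/\beta)$.

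We measure the effect of a twist by the excess energies

$$
D_l=\langle\cos B_l\rangle-\langle\cos B_l\rangle',\qquad D(w)=\langle(dB,w)^2\rangle'-\langle(dB,w)^2\rangle,\qquad \mathcal T=\mathrm{Tr}\,D+\sum_lD_l .
$$

In the form (4), $2D_l$ is the squared norm of $e_{1_l}-e_{-1_l}$, and $D(w)$ is the squared norm of $\zeta_w=2i(d\xi,w)$. From (5),

$$
[e_{2\chi+1_l},e_{1_l}-e_{-1_l}]=m(\chi)m(\chi+1_l)\{r(\chi)-r(\chi+1_l)\},\qquad [e_{2\chi},\zeta_w]=-m(\chi)^2\partial_wr(\chi),\tag7
$$

where $\partial_w$ is the derivative in the direction $d^*w$. Hence

$$
|r(\chi+1_l)-r(\chi)|\le\frac{\sqrt{2D_l}}{m(\chi)m(\chi+1_l)},\qquad|\partial_wr(\chi)|\le\frac{\sqrt{D(w)}}{m(\chi)^2}.\tag8
$$

We also need to compare $D_l$ with a derivative in $\kappa$. If the hopping terms are not twisted, then

$$
\langle X\cos B_l\rangle-\langle X\cos B_l\rangle'\ge\tfrac12\langle\!\langle\rho_{+x}\rho_{+y}\sin\xi_l\sin\eta_l\rangle\!\rangle\ge cD_l ,\tag9
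$$

with $c>0$ depending only on $U$. For the last step, it suffices to show that an extra factor $\rho_+$ multiplies each single-site moment of $\rho_+^i\rho_-^{k}$, $k$ even, by at least a positive constant. Condition on $\rho_-/\rho_+\in[-1,1]$. Weighting by $\rho_+^{i+k}$ only raises the conditional mean of $\rho_+$. The unweighted mean is a positive continuous function of the ratio, so it has a positive minimum.

Now we turn to the condensed phase and prove Theorem 1. Join $(\beta_0,\kappa_0)$ to $(\beta,\kappa)$ by a segment, with first half $I_1$ and second half $I_2$. Spending a small change of coupling to obtain a block description is an idea from percolation theory [13]. Constants $c,C$ depend only on the segment, $U$ and $v$.

We first localize the Coulomb cloud of the monopole. Write $\Delta=16\sin^2\vartheta$, and for an integer $\ell\le L$ define

$$
\phi=\Big(\frac{\sin\ell\vartheta}{\ell\sin\vartheta}\Big)^8,\qquad Q=\frac{1-\phi}\Delta,\qquad\tilde\gamma=\gamma-d^*dQ\gamma .
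$$

Both $\phi$ and $Q$ are polynomials in $\Delta$ of range less than $4\ell$. We have $0\le\phi\le\min\{1,C(\ell^2\Delta)^{-4}\}$ and $1-\phi\le C\ell^2\Delta$. Therefore

$$
\frac1{L'^3L}\sum_{\text{momenta}}\phi\,\Delta^k\le C\ell^{-4-2k}\qquad(k=-1,0,1),\tag{10}
$$

where zero momentum is omitted for $k=-1$.

Rescaling one $\rho_x$ in (1) gives $\langle u\rho^2+2\lambda\rho^4\rangle\le1+8\kappa\langle\rho^2\rangle$, so $\langle\rho^4\rangle\le C$. At fixed moduli the average of $e^{i(B,\hat\gamma)}$ lies in $[0,1]$, as its expansion in $\kappa$ shows. Thus $G^2\le\langle\rho^4\rangle m(\hat\gamma)$. The condensate then gives $m(\hat\gamma)\ge c_0>0$ for any given finite family of paths, once $L$ is large. By (ii) this holds on the whole segment.

Since $\tilde\gamma=\hat\gamma+d^*w_\gamma$ with $w_\gamma=d\Delta^{-1}\phi\gamma$, Eqs. (6) and (10) give

$$
m(\tilde\gamma)\ge c_0^2e^{-V(w_\gamma)},\qquad|w_\gamma|^2\le C\frac{\|\gamma\|_1^2}{\ell^2},\qquad|\nabla w_\gamma|^2\le C\frac{\|\gamma\|_1^2}{\ell^4},\tag{11}
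$$

where $|\nabla w|^2=(w,\Delta w)$.

Suppose that $m(\tilde\gamma')\ge c$ for all initial segments $\gamma'$ of a path $\gamma$. Adding a link $l$ changes $\tilde\gamma'$ by $-d^*w_l+1_l$, where $w_l=dQ1_l$ and $|w_l|\le C$. We make the first change continuously, during which $m$ stays bounded below by (6). We then add $1_l$. Summing (8) along the path,

$$
|r(\tilde\gamma)-1|\le C\sum_{l\in\gamma}y_l,\qquad y_l^2=D_l+D(w_l),\qquad\sum_ly_l^2\le\sum_lD_l+\mathrm{Tr}\,\big[D(1-\phi)^2\Delta^{-1}\big].\tag{12}
$$

Because $(1-\phi)^2/(\ell^2\Delta)\le C\min\{\ell^2\Delta,(\ell^2\Delta)^{-1}\}$, we also have the stronger statement

$$
\sum_{\ell=1,2,4,\dots}\ell^{-2}\sum_ly_l^2\le C\mathcal T,\tag{13}
$$

and each integer $\ell$ separately satisfies $\sum_l y_l^2\le C\ell^2\mathcal T$.

Next we show that the condensate screens the dual field. For every $\epsilon>0$ there is $C_\epsilon$ such that, on $I_2$ and for large $L$,

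$$
\Gamma(j)\equiv\log\langle e^{(dB,j)}\rangle\le\epsilon|j|^2+C_\epsilon|\nabla j|^2\qquad\text{whenever }\|j\|_\infty\le1/C_\epsilon .\tag{14}
$$

To prove it, use the twist $s=\tau j/\beta$ with $0\le\tau\le1$, and put $\bar H=\langle dB\rangle'$. We have $0\le\Gamma(\tau j)\le|j|^2/2\beta$ and $-\partial_\beta\Gamma=\frac12\mathrm{Tr}D$. By (9), $-\partial_\kappa\Gamma\ge c\sum_l D_l$. So the average of $\mathcal T$ over $I_1$ is at most $C|j|^2$.

Equation (7) gives $\partial_wr(0)=i(\bar H,w)$, and so $|\bar H|^2\le\mathcal T$. Let $V=V(w)\le1$, and let $\chi$ lie between $0$ and $d^*w$. Then

$$
1-m(\chi)\le \frac V2,\qquad 1-\mathrm{Re}\,\psi(\chi)\le\frac{V+D(w)}2 .
$$

By (5), the squared norm of $e_{2\chi}-e_0$ is at most $2V+D(w)$. Pairing this vector with $\zeta_w$ in (7) gives

$$
|m^2\partial_wr-i(\bar H,w)|\le\sqrt{(2V+D(w))D(w)} .
$$

By (8), also $|(1-m^2)\partial_wr|\le4V\sqrt{D(w)}$. Integrating from $0$ to $d^*w$,

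$$
|(\bar H,w)|\le|r(d^*w)-1|+6\sqrt{V D(w)}+D(w).\tag{15}
$$

Let $t$ be a small power of $1/2$, and let $a=t\ell$ be an integer. For each plaquette $p$, take $w_p=\phi\,\square_p$, where $\square_p$ is the parallel $a\times a$ square with corner $p$. Then $V(w_p)\le Ct^4$. Moreover $d^*w_p=\tilde\gamma$, where $\gamma$ is the boundary of the square. Its length is at most $4\ell$, so (11) allows us to use (12).

The operator $A$ defined by $A1_p=a^{-2}w_p$ has norm at most $1$, and $|j-Aj|\le C\ell|\nabla j|$. Among $n$ dyadic scales $\ell\ge1/t$, Eq. (13) supplies one with $\sum_l y_l^2\le C\ell^2\mathcal T/n$. At that scale we multiply (15) by $|j_p|/a^2$ and sum over $p$. We use

$$
\sum_pD(w_p)\le a^4\mathcal T,\qquad \sum_p|r(d^*w_p)-1|^2\le Ca^2\sum_ly_l^2 .
$$

The result is

$$
\partial_\tau\Gamma(\tau j)=(j,\bar H)\le C\Big(\frac1{t\sqrt n}+t^2\Big)|j|\sqrt{\mathcal T}+C\ell|\nabla j|\sqrt{\mathcal T}+\ell^2\|j\|_\infty\mathcal T .
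$$

Choose $t$ small and then $n$ large. This fixes an upper bound on $\ell$. For small $\|j\|_\infty$, the right side is then at most $\epsilon'(|j|^2+\mathcal T)+C_{\epsilon'}|\nabla j|^2$, with $\epsilon'$ as small as we wish. We integrate over $\tau$ and average over $I_1$. Since $\Gamma$ decreases along the segment, (14) follows.

Expanding (14) at small $j$ bounds $V$. Put $b=K\ell$ with a fixed integer $K\ge5$. For $\|\gamma\|_1\le8b$, Eq. (11) gives $V(w_\gamma)\le CK^2(\epsilon+C_\epsilon\ell^{-2})$. Taking $\epsilon$ small and then $\ell$ large, we obtain on $I_2$

$$
m(\tilde\gamma)\ge c_1\equiv c_0^2/e\qquad(\|\gamma\|_1\le8b).\tag{16}
$$

The essential point is that $c_1$ does not depend on $K$.

We now construct a block monopole field. In the presence of the Dirac sheet, put $H=dB-s$ and

$$
\mathcal U(\gamma)=\exp i\{(B,\gamma)-(H,dQ\gamma)\}.
$$

This is multiplicative along paths, and it equals $e^{i(B,\tilde\gamma)}$ when $s=0$. If the integer surface $\Sigma$ is farther than $4\ell$ from the quark lines, where $ds\ne0$, then

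$$
\mathcal U(d^*\Sigma)=e^{i(H,\phi\Sigma)} .\tag{17}
$$

This follows from $dQd^*=1-\phi-d^*Qd$ and $(s,\Sigma)\in2\pi\mathbb Z$.

Let $\gamma_{xy}$ be the path that adjusts the coordinates of $x$ to those of $y$ in a fixed order. For neighboring sites $Y,Y'$ of the coarse lattice $b\mathbb Z^4$, define

$$
\Phi_Y=\mathop{\rm avg}_x\,\mathcal U(\gamma_{Yx}),\qquad\Omega_{YY'}=\mathop{\rm avg}_{x,y}\,\mathcal U(\gamma_{xy}),
$$

with $x\in Y+[0,b)^4$ and $y\in Y'+[0,b)^4$. Away from the quarks, (17) gives

$$
|\bar\Phi_Y\,\mathcal U(\gamma_{YY'})\Phi_{Y'}-\Omega_{YY'}|\le f_{YY'}\equiv\mathop{\rm avg}_{x,y}|(H,\phi\Sigma_{xy})| .\tag{18}
$$

Here $\Sigma_{xy}$ is a surface of area at most $Cb^2$ between the two paths, chosen inside their bounding box. For a coarse plaquette $q$ we put $F_q=(H,\phi1_q)$.

To a coarse site $Y$ we attach the block $Y+[-b,3b]^4$. We call $Y$ *near* if its block meets a quark line. We call it *bad* if it is near, or if one of

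$$
\mathrm{Re}\,(e^{\pm i\pi/4}\Omega)\le c_1/4,\qquad f>c_1/4,\qquad|F|>c_1/4\tag{19}
$$

occurs on a link or plaquette of the hypercube $Y+[0,b]^4$. These are 120 events, each determined inside the block.

We next show that these events are rare. Let $L_0$ be a large multiple of $8b$, and tile the lattice by $n$ blocks. Put $s=0$, and copy one event of (19) into all blocks by reflections. We claim that, for any $\epsilon_0>0$, the scales can be chosen so that at some point of $I_2$

$$
\text{Prob}\,(\text{all }n\text{ copies occur})\le\epsilon_0^{\,n}\tag{20}
$$

for each of the 120 events. The point of $I_2$ may depend on the volume.

For an event of the first kind, let $\Omega_i$ be the copies and let $\alpha=\pm\pi/4$ be its phase. Add $h'\sum_i\mathrm{Re}\,\Omega_i$ to the exponent of the plain system, with $0\le h'\le h$. Adding $-h'\sum_i\mathrm{Re}\,e^{i\alpha}\Omega_i$ instead gives a twisted version of it. The logarithm of the ratio of their partition functions lies in $[0,2hn]$. As before, its derivatives in $\beta$ and $\kappa$ show that the average of $\mathcal T$ over $I_2$ is at most $Chn$.

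A given link belongs to a fraction at most $b^{-3}$ of the paths in $\Omega_i$. Hence (12) and (16) give

$$
\sum_i\mathrm{Re}\,e^{i\alpha}\langle\Omega_i\rangle'\ge\frac{nc_1}{\sqrt2}-\frac C{b^3}\sum_{l}y_l\ge\frac{nc_1}{\sqrt2}-\frac CK\sqrt{n\mathcal T}.
$$

The last step uses the Schwarz inequality over the $Cnb^4$ links. There is a point of $I_2$ where $\int_0^h\sqrt{n\mathcal T}\,dh'$, summed over the 64 events of this kind, is at most $Cnh^{3/2}$. At that point, integration over $h'$ gives

$$
\log\big\langle e^{-h\sum_i\mathrm{Re}\,e^{i\alpha}\Omega_i}\big\rangle\le-nh\Big(\frac{c_1}{\sqrt2}-\frac{C\sqrt h}K\Big).
$$

Choose $h$ with $e^{-hc_1/4}\le\epsilon_0$, and then $K$ with $C\sqrt h/K\le c_1/5$. Markov's inequality gives (20).

For the flux events we use $e^{\Lambda\,{\rm avg}|x|}\le{\rm avg}\,(e^{\Lambda x}+e^{-\Lambda x})$. The probability is then at most $(2e^{-\Lambda c_1/4})^n\max e^{\Gamma(j)}$, where $j=\Lambda\sum_i\pm\phi\Sigma_i$ has one surface in each block. By (10),

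$$
|j|^2+\ell^2|\nabla j|^2\le C\Lambda^2K^4n,\qquad\|j\|_\infty\le C\Lambda K^2\ell^{-2}.
$$

Choose $\Lambda$ with $2e^{1-\Lambda c_1/4}\le\epsilon_0$. Then take $\epsilon$ small and $\ell$ large, so that (16) holds and (14) gives $\Gamma(j)\le n$. This proves (20).

We use (20) through the chessboard estimate [14]. If a measure is reflection positive in the hyperplanes bounding an array of $n$ blocks, with an even number in each direction, then nonnegative block functions satisfy

$$
\Big\langle\prod_i g_i\Big\rangle\le\prod_i\langle g_i^*\rangle^{1/n} .
$$

Here $g^*$ is the product of the mirror images of $g$ in all blocks. Our measure at $s=0$ has this property, since the two halves are independent mirror images once the fields on the reflection planes are fixed.

We distribute the insertion $e^{\beta(dB,s)-\beta|s|^2/2}$ among the blocks, sharing plaquettes on common faces equally. A block carrying no event gives $\langle g^*\rangle=W(s')\le1$, where $s'$ is the reflected sheet. For a block that is not near, $s'$ consists of complete sheets of alternating orientation, or is zero. It is thus $2\pi$ times an exact integer form, and a shift of $B$ removes it. Such a block carrying an event therefore gives the probability in (20).

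The coarse sites fall into $4^4=256$ classes, each of which gives a tiling. Keeping the most populated class, we find that the configurations in which $k$ given non-near sites are bad contribute at most

$$
(120\,\epsilon_0)^{k/256}\tag{21}
$$

to $W(s)$.

It remains to show that many sites must be bad. On coarse links let $\alpha\in(-\pi,\pi]$ be the phase of $\bar\Phi_Y\mathcal U(\gamma_{YY'})\Phi_{Y'}$, assigning the phase zero to any $\Phi_Y$ that vanishes. Define the vorticity $\nu=(F-d\alpha)/2\pi$.

On a plaquette based at a site that is not bad, (17) makes $\nu$ an integer. Equations (18) and (19) give $|\alpha|<\pi/4$ on its four links, and $|F|<\pi$. Hence $\nu=0$ there. Also $d\nu=0$, except on cubes based at near sites.

Let $\mathcal S$ be the union of the clusters of bad sites that contain near sites, with diagonal neighbors counted as adjacent. It has at most two components. Let $\nu'$ be the part of $\nu$ based on $\mathcal S$. The faces of a cube are based at mutually adjacent sites, so $d\nu'=d\nu$.

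Consider the coarse planes that are transverse to the sheet and farther than $b$ from the quarks. The flux of $\nu$ has modulus $1$ through those that cross the sheet, and is $0$ through the others. The closed form $\nu-\nu'$ has the same flux through all of them. Therefore $\mathcal S$ meets every plane of one of the two families. Since $R\le L'/2$,

$$
|\mathcal S|\ge k_0\equiv RT/b^2-Ck_1,
$$

where $k_1$ is the number of near sites. We have $k_1\le C(R+T)$ for a rectangle and $k_1\le CL$ for two Polyakov loops.

There are at most $A_0^k$ possible sets $\mathcal S$ with $k$ sites, where $A_0$ is an absolute constant. Fix $\epsilon_0$ by $A_0(120\epsilon_0)^{1/256}=e^{-1}$. Then (21) gives

$$
W(s)\le\sum_{k\ge k_0}A_0^k(120\epsilon_0)^{(k-k_1)/256}\le2e^{-k_0+Ck_1}.
$$

By (i), the same bound holds at the end of the segment. This proves Theorem 1 with $\sigma=b^{-2}$.

We proceed to Theorem 2, where $L$ is fixed and the roles of quarks and monopoles are exchanged. Let $Z_G(s)$ be (1) with the insertion (3). The expansion in $\kappa$ shows that $Z_G(0)>0$, and we put $\Psi(s)=Z_G(s)/Z_G(0)$.

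Give the two copies the sources $s-t$ and $s+t$, and place the insertion in the first. The Gaussian factors become $e^{-\beta|d\xi-s|^2}e^{-\beta|d\eta-t|^2}$. The argument for (4) then shows that $W(s+t)\Psi(s-t)$ is a positive semidefinite kernel in $s,t$. Applying the Schwarz inequality to its derivative at $t=0$,

$$
\Big|\partial_w\frac{\Psi}{W}(s)\Big|\le\frac{\sqrt{D'(w)}}{W(s)^2},\qquad D'(w)=\partial_w^2W(0)-\partial_w^2\Psi(0)\ge0 .\tag{22}
$$

Here $\partial_w$ differentiates $s$ in the direction $w$. The heat equation for the Gaussian in (1) gives

$$
\frac{\partial\log G}{\partial\beta^{-1}}=-\frac12\mathrm{Tr}\,D' .\tag{23}
$$

Without the insertion, the same kernel gives $W(s+t)\ge W(s)^2W(t)^2$. Jensen's inequality gives $W(t)\ge e^{-\beta|t|^2/2}$.

Now carry a quark around a rectangle of the dual three dimensional lattice, leaving its antiquark at the starting point. A step along a dual link $e$ adds $2\pi o_e$ to $s$, where $o_e$ is the crossed plaquette repeated in all layers. Interpolate each step linearly. Along the whole route, for $\beta\le\beta_0$,

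$$
W\ge W_0\equiv\mathcal P^2e^{-\pi^2\beta_0L},
$$

up to an error that vanishes as $L'\to\infty$.

At the end $s=2\pi dk$ for an integer form $k$, and shifting $B$ gives $\Psi/W=e^{2\pi iJ}$. Here $J=(k,\hat\gamma)$ is the flux of $\hat\gamma$ through the rectangle, summed over layers. Since $|1-e^{2\pi iJ}|\ge4\,\mathrm{dist}(J,\mathbb Z)$, Eq. (22) yields

$$
\mathrm{dist}(J,\mathbb Z)\le\sum_{e\in\text{boundary}}y_e,\qquad y_e=\frac{\pi\sqrt{D'(o_e)}}{2W_0^2},\qquad\mathcal E\equiv\sum_ey_e^2\le\frac{\pi^2L}{4W_0^4}\mathrm{Tr}\,D'.\tag{24}
$$

The flux $J$ is the unit electric current from $x$ to $y$ on $\mathbb Z_{L'}^3$, plus a constant that tends to zero. By reciprocity and the maximum principle, the current in a link is at most the effective resistance of that link, which is below $1/3$. So $|J|\le1/2$ through every elementary dual plaquette when $L'$ is large.

Let $R=\lfloor|x-y|/2\rfloor\ge1$. Choose a box around $x$, placing each face independently at one of the distances $R+\frac12,\dots,2R-\frac12$. The sum of $y_e^2$ over the faces has mean at most $2\mathcal E/R$. A link lies on an edge of the box with probability at most $R^{-2}$. So the sum of the squared $y$-lengths of the twelve edges has mean at most $4\mathcal E/R$. We fix a box for which twice the first sum plus the second is at most $\varepsilon^2\equiv8\mathcal E/R$.

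Cut each face repeatedly across its longer side, along the interior line with least $\sum y_e^2$, until only plaquettes remain. A cut with $a$ links is chosen among at least $a/2$ disjoint lines, so its $y$-length is at most $\varepsilon$. Every side of every rectangle is part of a cut or of an edge. By (24), every rectangle has flux within $4\varepsilon$ of an integer.

Suppose that $4\varepsilon<1/6$. That integer is zero for plaquettes, and by induction it is zero for all rectangles. The six faces then carry total flux less than $1$. This is impossible, because the box contains $x$ but not $y$. Hence $\mathcal E\ge R/4608$, and

$$
\frac12\mathrm{Tr}\,D'\ge\frac{W_0^4R}{(48\pi)^2L}.
$$

Integrating (23) and using $G\le\langle\rho^2\rangle\le C$ proves Theorem 2.

Finally we treat the phase without condensation and prove Theorem 3. Let $d_x$ be one plus the distance from $x$ to the nearer quark line. Average the Dirac string over paths filling a double cone between $z$ and $z'$. This gives a 2-form $f=s-da$ with $|f|\le C/d_x^2$ near $x$, so $|f|^2\le CL$. The 1-form $a$ is independent of $x_1$ and has no component along it.

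Shift $B$ by $a$. Then give a mass to the part of $B$ orthogonal to gradients, and send this mass to infinity. By (i),

$$
W(s)\ge e^{-\beta|f|^2/2}\,Z_a/Z_0,\tag{25}
$$

where $Z_a$ is the partition function of the ungauged field in the background $a$.

Modulo $2\pi$, the phase $(a,\omega)$ of a closed walk is a flux of $f$. If the walk starts at $x$ and has $n<d_x/2$ steps, its projection bounds a surface of area at most $n^2$ on which $|f|\le C/d_x^2$. Thus for every closed walk

$$
1-\cos(a,\omega)\le Cn^4/d_x^4 .\tag{26}
$$

For the moment, delete the sites with $d_x<r_0$ and use a hopping parameter $\kappa'\le\kappa$. Let $Z_a(t)$ have the potentials $U(\rho_x^2+t_x)$, with $t_x\ge0$. Put

$$
\Gamma(t)=\log\frac{Z_0(t)}{Z_a(t)},\qquad \epsilon_x=\langle\rho_x^2\rangle_0-\langle\rho_x^2\rangle_a .
$$

Then $\epsilon_x\geq0$ by (i), and $\partial\Gamma/\partial t_x=-2\lambda\epsilon_x$.

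Repeated integration by parts gives the random walk representation of Brydges, Fröhlich and Spencer [15]:

$$
\langle\Phi_x\Phi_y^\dagger\rangle_a=\sum_{\omega:x\to y}\kappa'^{\,n}e^{i(a,\omega)}\int d\tau_0\cdots d\tau_n\,\frac{Z_a(t+\tau)}{Z_a(t)} .\tag{27}
$$

Here $\tau_i\geq0$ is the time spent at the $i$th site of the walk, and the field $\tau$ collects these times at each site.

At $a=0$, Eq. (27) defines a positive measure $w$ on walks starting at $x$. By (ii), its total mass is at most $S$ for every $t$. If a walk is cut, the weight of its continuation is a measure of the same kind. Writing $T=\sum_i\tau_i$, we therefore have

$$
w(T>T_0)\le-S\frac{d}{dT_0}w(T>T_0),\qquad w(n>k)\le8\kappa S\,w(n=k).
$$

So $T$ has tail at most $Se^{-T_0/S}$, and $n$ has a geometric tail. By the Schwarz inequality, $\int(n+1)^4e^{T/4S}dw$ is bounded by a constant depending only on $\kappa$ and $S$.

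Let $\bar\epsilon=\sup_{x,t}\epsilon_x$. Apart from the phase, the weight in (27) is $Y\,dw$, where

$$
1\le Y=e^{\Gamma(t)-\Gamma(t+\tau)}\le e^{2\lambda\bar\epsilon T}.
$$

As long as $\bar\epsilon\le1/(8\lambda S)$, Eq. (26) gives

$$
\epsilon_x=\int_{x\to x}\{1-Y\cos(a,\omega)\}\,dw\le\int_{x\to x}Y\{1-\cos(a,\omega)\}\,dw\le\frac C{d_x^4}.\tag{28}
$$

Choose $r_0$ with $C/r_0^4\le1/(16\lambda S)$. Then $\bar\epsilon$ cannot lie in the interval $(1/16\lambda S,\,1/8\lambda S]$. It vanishes at $\kappa'=0$. At fixed volume it is continuous in $\kappa'$, since the derivatives of $\epsilon_x$ are moments bounded uniformly in $t$. Hence (28) holds up to $\kappa'=\kappa$.

The derivative $\partial\Gamma/\partial\kappa'$ is given by the same representation, summed over $x$, with each walk closed by one extra link. The estimate (28) therefore gives

$$
\frac{\partial\Gamma}{\partial\kappa'}\le C\sum_xd_x^{-4}\le CL .
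$$

Restoring the deleted sites adds at most $4\kappa S$ to $\Gamma$ for each of at most $Cr_0^3L$ links. Thus $Z_a/Z_0\ge e^{-CL}$, and (25) proves Theorem 3. When $u>8\kappa$, the bound $Z_0(t+\tau)/Z_0(t)\le e^{-uT}$ in (27) gives $S\le1/(u-8\kappa)$, as stated earlier.

To summarize, we have related the spatial Polyakov loop to the monopole field without truncating the dual superconductor model. A vacuum condensate makes the loop correlator decay exponentially on long circles. On any fixed circle, the condensate and the loop can both be nonzero for at most one value of the magnetic coupling. A massive ungauged monopole field gives a quark a finite energy per unit length.

Our results have three limitations. Theorems 1 and 2 require an arbitrarily small change of coupling, so they do not describe the transition point itself. The lower bound on $\sigma$ is positive but far from optimal. Finally, gauge fluctuations should keep the monopoles uncondensed somewhat beyond the region covered by Theorem 3, and we have not shown that the loop is nonzero there. Abelian dominance in the non-Abelian theory remains an assumption, as it is in Ref. [3].

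---

[1] Y. Nambu, Phys. Rev. D 10, 4262 (1974); S. Mandelstam, Phys. Rep. 23, 245 (1976); G. 't Hooft, Nucl. Phys. B 190, 455 (1981).

[2] S. Ejiri, arXiv:hep-lat/9608001.

[3] A. Iwazaki, "Monopole and Polyakov loop," arXiv:1701.05280.

[4] A. H. Guth, Phys. Rev. D 21, 2291 (1980); J. Fröhlich and T. Spencer, Commun. Math. Phys. 83, 411 (1982); C. Borgs and E. Seiler, Commun. Math. Phys. 91, 329 (1983).

[5] T. Kennedy and C. King, Commun. Math. Phys. 104, 327 (1986); C. Borgs and F. Nill, Commun. Math. Phys. 104, 349 (1986).

[6] J. Fröhlich and P. A. Marchetti, Europhys. Lett. 2, 933 (1986).

[7] S. Chatterjee, "A probabilistic mechanism for quark confinement," arXiv:2006.16229.

[8] Y. Hayashi and Y. Tanizaki, arXiv:2606.17708.

[9] S. Maedan and T. Suzuki, Prog. Theor. Phys. 81, 229 (1989).

[10] J. Ginibre, Commun. Math. Phys. 16, 310 (1970); A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. 58, 19 (1978).

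[11] J. L. Lebowitz, J. Stat. Phys. 16, 463 (1977); J. L. Lebowitz and C. Pfister, Phys. Rev. Lett. 46, 1031 (1981).

[12] O. Regev and N. Stephens-Davidowitz, "An inequality for Gaussians on lattices," arXiv:1502.04796.

[13] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. Lond. A 430, 439 (1990); T. Bodineau, Probab. Theory Relat. Fields 131, 197 (2005).

[14] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62, 1 (1978).

[15] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. 83, 123 (1982).
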